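\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}

\title{Non-cooperative assembly of large structures\\ from one path and its mirror image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meunier and Regnault proved that, in the planar non-cooperative tile assembly model, $t$ tile types can force every terminal assembly to be finite and to contain one fixed path of width $\Theta(t\log t)$. We give a short proof of their theorem, including the constant in the width and the bound on the height. Apart from the seed, our tile set encodes a single path and its mirror image. Because of this symmetry, one induction shows both that all growth stops and that nothing can block the long path.
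\end{abstract}

\section{Introduction}

In Winfree's abstract tile assembly model~\cite{Win}, a structure grows from a seed by the addition of square tiles, in no prescribed order. The model is \emph{non-cooperative}, or at \emph{temperature 1}, when one matching side is enough for a tile to attach. Such systems can simulate Turing machines in three dimensions~\cite{CFS}. In the plane they are more limited~\cite{MW}, and even a basic question is hard: how far can a system with $t$ tile types grow, if it must always stop?

On a line the answer is linear in $t$, because a segment between two tiles of the same type can be repeated forever. In the plane, a repeated segment may run into tiles placed earlier. Meunier~\cite{Meu} used such collisions to reach distance $(2-o(1))t$. Meunier and Regnault~\cite{MR} then reached order $t\log t$, with a path that appears whatever the order of growth. In the other direction, Meunier, Regnault and Woods~\cite{MRW} showed that a path going far enough from the seed can be either pumped or blocked. Ivanov and Regnault~\cite{IR} proved a linear bound for systems whose terminal assembly is unique and finite.

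We give a new proof of the main theorem of~\cite{MR}.\footnote{The statement in~\cite{MR} reads $t\geq 0$. Since the seed needs one tile type and occupies one row, it can only hold for $t\geq 2$.}

\begin{theorem}[Meunier and Regnault]\label{thm:main}
For every $t\geq 2$ there are a tile assembly system $\mathcal T_t=(T_t,\sigma_t,1)$ with $|\sigma_t|=1$ and $|T_t|=t$, and a path $P_t$ of width
\[ w_t=\frac{t\log_3 t}{5}+O(t), \]
such that every terminal assembly of $\mathcal T_t$ has width $w_t$, has height less than $t$, and contains $P_t$.
\end{theorem}

The underlying mechanism comes from~\cite{MR}, which builds on the ``caves'' of~\cite{Meu}. A path lays down a hairpin that later stops one of its own columns. The columns have exits at exponentially spaced heights, which keep competing branches in separate horizontal strips. In~\cite{MR}, this is realised by a loop of four different pieces, whose ascending and descending columns have different sets of exits. The proof first lists the possible prefixes and dead ends, then bounds all paths by induction, and finally protects the long path by a further induction with five cases.

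Our contribution is a tile set in which the descending half of the loop is the mirror image of the ascending half. After any exit, a path is back in its initial situation, upside down and with less room. This one observation (Lemma~\ref{lem:step}) replaces the list of prefixes, and the bound and the absence of conflicts then follow together (Lemma~\ref{lem:all}). The proof uses no outside result.

\section{Definitions and preliminaries}

\subsection{Abstract tile assembly model}

We use the standard model~\cite{Win,RW}, at temperature 1 only. A \emph{tile type} assigns a \emph{glue}, possibly null, to each side of a unit square. Tile types cannot be rotated or flipped. A \emph{tile} is a pair formed by a position in $\mathbb Z^2$ and a tile type. Two adjacent tiles \emph{bind} if their facing sides have the same non-null glue. An \emph{assembly} is a connected set of tiles at distinct positions. Its \emph{width} and \emph{height} count the columns and the rows that it meets.

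A \emph{tile assembly system} $(T,\sigma,1)$ is given by a finite set $T$ of tile types and an assembly $\sigma$, the \emph{seed}. A step of growth adds, at an empty position, a tile with type in $T$ that binds to some tile already present. The assemblies obtained from $\sigma$ by finitely or infinitely many steps are \emph{producible}. A producible assembly is \emph{terminal} if no step applies to it.

\subsection{Paths and non-cooperative self-assembly}

A \emph{path} is a sequence of tiles at distinct positions in which consecutive tiles bind. All our paths are finite. We write concatenation as juxtaposition, and also regard a path as a set of tiles. Two sets of tiles \emph{agree} if they have the same type at every position that they share. In particular, they agree if they share no position.

\section{The tile assembly system}

\subsection{Definition of the tile assembly system}

Fix integers $m\geq1$ and $k\geq0$. For $i\geq 0$ let $h_i=2^{i+1}-1$, so that
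\[ h_0=1 \qquad\text{and}\qquad h_i=2h_{i-1}+1 \quad (i\geq 1). \]
Let $p_0=(0,0)$, and let $p_1,\dots,p_N$ be the following $N=3m+h_k$ positions (Figure~\ref{fig}):
\[
\underbrace{(1,0),\dots,(2m,0),\ (2m,1),\dots,(m,1)}_{\text{the hairpin}},\quad
\underbrace{(m,2),\dots,(m,h_k)}_{\text{the column}}.
\]
We define $2N+1$ tile types, using distinct glues $\ga_1,\dots,\ga_N,\gb_1,\dots,\gb_N$. Sides not mentioned have the null glue.
\begin{itemize}
\item The type $a_r$, for $1\leq r\leq N$, is designed for position $p_r$. It has glue $\ga_r$ on the side facing $p_{r-1}$, called its \emph{input}. If $r<N$, it has glue $\ga_{r+1}$ on the side facing $p_{r+1}$. If $p_r=(m,h_j)$ with $1\leq j\leq k$, it also has glue $\gb_1$ on its east side, called \emph{exit $j$}.
\item The type $b_r$ is the mirror image of $a_r$: exchange north with south, and the letter $\ga$ with the letter $\gb$. Its input is the side with glue $\gb_r$.
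\item The type $s$ has glue $\ga_1$ on its east side. The seed $\sigma$ is the single tile $(p_0,s)$.
\end{itemize}
Call this system $\mathcal T(m,k)$. A non-null side that is not an input is an \emph{output}. By construction:
\begin{quote}
$(*)$\quad Each non-null glue is on the input of exactly one type. All its other occurrences are on outputs facing in the opposite direction.
\end{quote}

Let $G$ be the path $(p_1,a_1)\cdots(p_N,a_N)$. For $0\leq i\leq k$, let $G_i$ be its prefix ending at $(m,h_i)$; thus $G_0$ is the hairpin. Note that $G$ avoids the quadrant
\[ Z=\{(x,y): x>m,\ y\geq 2\}. \]
For $1\leq j\leq k$, let $\varphi_j$ act on positions by
\[ \varphi_j(x,y)=(x+m,\ h_j-y), \]
and on tiles by also exchanging each type $a_r$ with $b_r$. This bijection on the tiles of types other than $s$ preserves inputs, outputs and binding. It sends the first tile of $G$ to $((m+1,h_j),b_1)$, which is the tile that binds to exit $j$ of $G$.

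\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36]
\fill[blue!10] (4.5,7.5) rectangle (20.5,15.5);
\fill[red!10] (4.5,1.5) rectangle (16.5,7.5);
\draw[very thick] (0,0)--(8,0)--(8,1)--(4,1)--(4,15);
\draw[very thick,blue] (4,15)--(12,15)--(12,14)--(8,14)--(8,8)--(16,8)
  --(16,9)--(12,9)--(12,11)--(20,11)--(20,10)--(16,10);
\draw[very thick,red,dashed,->] (4,7)--(12,7)--(12,6)--(8,6)--(8,1.6);
\foreach \j/\y in {1/3,2/7,3/15}{
  \fill (4,\y) circle (0.25);
  \node[left] at (3.7,\y) {\small exit $\j$};}
\draw[fill=white] (-0.35,-0.35) rectangle (0.35,0.35);
\node[left] at (-0.4,0) {$\sigma$};
\draw[fill=white] (8,1) circle (0.25);
\node[right] at (8.3,0.6) {\small $(2m,1)$};
\node[left] at (3.7,11) {$G$};
\node[blue] at (16.7,13.4) {$\varphi_3(L_2)$};
\end{tikzpicture}
\caption{The case $m=4$, $k=3$. The solid line is the long path $L_3=G_3\,\varphi_3(L_2)$. The dashed branch leaves $G$ by exit $2$, and its column is stopped by the hairpin of $G$. Everything that grows from exits $1$ and $2$ stays in the lower box, while $\varphi_3(L_2)$ stays in the upper box.}
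\label{fig}
\end{figure}

\subsection{Basic properties}

A \emph{run} is a path that starts with the first tile of $G$, and in which each later tile binds by its input to an output of the preceding tile. As is usual at temperature 1, the study of assemblies reduces to that of paths.

\begin{lemma}\label{lem:run}
In a producible assembly, every tile other than the seed is the last tile of a run contained in that assembly.
\end{lemma}

\begin{proof}
We use induction on the steps of growth. If the claim holds before a step, then every input is already covered, by the preceding tile of a run or by the seed. So the new tile binds to an output of some tile $A$, and by $(*)$ it does so by its input. If $A$ is the seed, the new tile is the first tile of $G$. Otherwise, append it to a run of the assembly ending at $A$. The result is a run, because the new position was empty.
\end{proof}

\subsection{Analysis of the prefixes}

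The \emph{stem} of a run is its longest common prefix with $G$. For $0\leq i\leq k$, an \emph{$i$-run} is a run whose stem lies strictly below row $2h_i$. Every run is a $k$-run, since $G$ ends in row $h_k$.

\begin{lemma}\label{lem:step}
An $i$-run $Q$ is either a prefix of $G$, or has the form $G_j\,\varphi_j(Q')$, where $1\leq j\leq i$ and $Q'$ is a $(j-1)$-run.
\end{lemma}

\begin{proof}
By $(*)$, the output used by a run determines its next tile. So $Q$ can leave $G$ only through an exit $j$. In that case its stem is $G_j$, and by symmetry the rest is $\varphi_j(Q')$ for some run $Q'$. The stem reaches row $h_j$, so $h_j<2h_i<h_{i+1}$, which gives $j\leq i$.

The hairpin of $G_j$ occupies the position
\[ (2m,1)=\varphi_j(m,\,2h_{j-1}). \]
Since $Q$ uses no position twice, $Q'$ avoids $(m,2h_{j-1})$. This position is on the column of $G$, because $2\leq 2h_{j-1}<h_k$, and all earlier tiles of $G$ are in lower rows. Hence the stem of $Q'$ lies strictly below row $2h_{j-1}$.
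\end{proof}

\subsection{Analysis of the tile assembly system}

The long path always takes the last exit available to it. Define
\[ L_0=G_0, \qquad L_i=G_i\,\varphi_i(L_{i-1}) \quad (1\leq i\leq k). \]

\begin{lemma}\label{lem:long}
For $0\leq i\leq k$, the sequence $L_i$ is a run, lies in rows $0,\dots,h_i$, and meets exactly the columns $1,\dots,(i+2)m$. For $i\geq1$, its part $\varphi_i(L_{i-1})$ lies in $Z$, strictly above row $h_{i-1}$.
\end{lemma}

\begin{proof}
This is clear for the hairpin $L_0$. For $i\geq 1$, by induction, $\varphi_i(L_{i-1})$ meets exactly the columns $m+1,\dots,(i+2)m$, and its rows lie between $h_i-h_{i-1}=h_{i-1}+1$ and $h_i$. It is therefore in $Z$ and avoids $G_i$. It starts at exit $i$, so $L_i$ is a run. Finally, $G_i$ meets the columns $1,\dots,2m$ and the rows $0,\dots,h_i$.
\end{proof}

\begin{lemma}\label{lem:all}
For $0\leq i\leq k$, every $i$-run agrees with $L_i$ and lies in the rectangle
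\[ R_i=[1,(i+2)m]\times[0,\,2h_i-1]. \]
\end{lemma}

\begin{proof}
We use strong induction on $i$. Let $Q$ be an $i$-run. Its stem lies in $R_i$ by definition. The stem also agrees with $L_i$, since $L_i$ consists of tiles of $G$ and of tiles in $Z$. This settles the case where $Q$ is a prefix of $G$, which is the only case when $i=0$.

Otherwise, by Lemma~\ref{lem:step}, the rest of $Q$ is $\varphi_j(Q')$, where $1\leq j\leq i$ and $Q'$ is a $(j-1)$-run. By induction $Q'$ lies in $R_{j-1}$, so $\varphi_j(Q')$ lies in
\[ \varphi_j(R_{j-1})=[m+1,(j+2)m]\times[2,h_j]\ \subseteq\ R_i\cap Z. \]
Thus $Q$ lies in $R_i$, and $\varphi_j(Q')$ avoids $G_i$. It remains to compare $\varphi_j(Q')$ with $\varphi_i(L_{i-1})$. If $j<i$, they share no position: the first has no tile above row $h_{i-1}$, and the second is strictly above that row by Lemma~\ref{lem:long}. If $j=i$, they agree, because $Q'$ agrees with $L_{i-1}$ by induction.
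\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{lem:terminal}
The system $\mathcal T(m,k)$ has $6m+2^{k+2}-1$ tile types. Every terminal assembly contains the path $\sigma L_k$, has the same width $(k+2)m+1$ as this path, and has height less than $2^{k+2}$.
\end{lemma}

\begin{proof}
The number of types is $2N+1=6m+2^{k+2}-1$. Let $\alpha$ be a terminal assembly. By Lemma~\ref{lem:run}, each of its tiles other than the seed belongs to a run, and every run is a $k$-run. By Lemma~\ref{lem:all}, $\alpha$ agrees with $L_k$ and lies in $\{p_0\}\cup R_k$. In particular its height is at most $2h_k<2^{k+2}$.

Suppose that some tile of $\sigma L_k$ is missing from $\alpha$, and take the first one. Its position is empty, since $\alpha$ agrees with $L_k$, and its predecessor is present. So it can be added, contradicting that $\alpha$ is terminal. Hence $\alpha$ contains $\sigma L_k$. By Lemma~\ref{lem:long} and the bound above, both meet exactly the columns $0,\dots,(k+2)m$.
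\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\geq 3^5$, take $\mathcal T(m,k)$ with
\[ m=\lfloor t/7\rfloor, \qquad k=\left\lfloor \tfrac75\log_3 t\right\rfloor-5. \]
Since $2^{7/5}<3$, we have $2^{k+2}\leq t/8$. So the heights are less than $t$, and there are at most $6t/7+t/8<t$ tile types. Bring their number to exactly $t$ by adding types that each have a new glue on the north side and null glues elsewhere; these never attach. Lemma~\ref{lem:terminal} gives the theorem, with $P_t=\sigma L_k$ and
\[ w_t=(k+2)m+1=\Bigl(\tfrac75\log_3t+O(1)\Bigr)\Bigl(\tfrac t7+O(1)\Bigr)+1=\frac{t\log_3t}{5}+O(t). \]
For $2\leq t<3^5$, take a seed tile with only null glues, add $t-1$ unused types in the same way, and let $P_t$ be the seed. The term $O(t)$ absorbs these finitely many cases.
\end{proof}

\section{Conclusion, perspectives and open questions}

The parameters above were chosen to reproduce the constant of~\cite{MR}. Taking $k=\lfloor\log_2t\rfloor-5$ instead gives, by the same count, the slightly larger width $(t\log_2t)/7+O(t)$.

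Our systems have several terminal assemblies when $k\geq2$: branches leaving $G$ by exits $1$ and $2$ can place different types at $(2m,3)$. By the linear bound of~\cite{IR}, no construction of superlinear width can avoid having several terminal assemblies. Lemma~\ref{lem:all} shows that such conflicts never touch the long path. The price is a doubling of the height for every $m$ columns gained, which accounts for the logarithm. We do not know whether a path common to all terminal assemblies can have width $\omega(t\log t)$ when these assemblies are all finite.

\begin{thebibliography}{9}

\bibitem{CFS} M.~Cook, Y.~Fu and R.~Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. \emph{SODA}, 2011.

\bibitem{IR} S.~Ivanov and D.~Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. \emph{ICALP}, LIPIcs 374, article 115, 2026. arXiv:2405.18630.

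\bibitem{Meu} P.-\'E.~Meunier. Non-cooperative algorithms in self-assembly. \emph{UCNC}, 2015. arXiv:1406.6889.

\bibitem{MR} P.-\'E.~Meunier and D.~Regnault. Non-cooperatively assembling large structures: a 2D pumping lemma cannot be as powerful as its 1D counterpart. arXiv:1902.02253, 2019. Conference version in \emph{DNA 25}, 2019. Comparisons in the text refer to the arXiv version.

\bibitem{MRW} P.-\'E.~Meunier, D.~Regnault and D.~Woods. The program-size complexity of self-assembled paths. \emph{STOC}, 2020. arXiv:2002.04012.

\bibitem{MW} P.-\'E.~Meunier and D.~Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. \emph{STOC}, 2017. arXiv:1702.00353.

\bibitem{RW} P.~W.~K.~Rothemund and E.~Winfree. The program-size complexity of self-assembled squares. \emph{STOC}, 2000.

\bibitem{Win} E.~Winfree. \emph{Algorithmic self-assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

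\end{thebibliography}
\end{document}
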